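\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\kk{\Bbbk}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cM{\mathcal{M}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\gs{\sigma}
\newcommand\gG{\Gamma}
\newcommand\gD{\Delta}
\newcommand\eps{\varepsilon}
\newcommand\void{\varnothing}
\newcommand\sm{\setminus}
\newcommand\mdeg{\operatorname{mdeg}}

\title[Cellular resolutions of lex-plus-powers ideals]
{On regular CW complexes supporting minimal free resolutions of lex-plus-powers ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

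\begin{document}

\begin{abstract}
We construct, over any field, an explicit minimal free resolution of every sum of a
Borel fixed ideal and an ideal generated by powers of the variables. This includes all
lex-plus-powers ideals. We show that a regular CW complex supports the resolution, and
that this complex is a PL ball whenever the ideal is Cohen-Macaulay.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\kk[x_1,\dots,x_n]$ be a polynomial ring over an arbitrary field. Fix
$a_1,\dots,a_n\in\{2,3,\dots\}\cup\{\infty\}$, and put
$P:=(x_1^{a_1},\dots,x_n^{a_n})$, where $x_i^\infty=0$. In any characteristic, we call a
monomial ideal $B$ {\em Borel fixed} if $ux_j\in B$ and $i<j$ imply $ux_i\in B$ for
monomials $u$. A nonzero proper ideal $B+P$ with $B$ Borel fixed (possibly zero) is a
{\em Borel-plus-powers ideal}. If $B$ is a lex ideal and $a_1\le\dots\le a_n$, it is a
{\em lex-plus-powers ideal}.

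Lex-plus-powers ideals are important because of their extremal properties (see
\cite{FR}). They realize all Hilbert functions of graded ideals containing $P$
(\cite{CL}), and for each of these functions they have the largest graded Betti numbers
(\cite{MM}). The Eisenbud-Green-Harris and lex-plus-powers conjectures extend these
statements to ideals containing any regular sequence of the same degrees. See \cite{CS}
for partial results; a proof in characteristic $0$ is given in the recent preprint \cite{O}.

When $P=0$, the minimal free resolutions are well understood. Eliahou and Kervaire
\cite{EK} wrote them down, and Mermin \cite{M} and Clark \cite{C} found regular CW
complexes supporting them. For Borel fixed ideals generated in one degree there are
polytopal resolutions (\cite{S,NR}). Okazaki and Yanagawa \cite{OY1,OY2} extended the
``complex of boxes'' of \cite{NR} to all Borel fixed ideals, and proved that the resulting
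CW complex is regular, and is a ball in the Cohen-Macaulay case.

The problem treated in this paper is to find the counterpart of these resolutions when
$P\ne0$. The ideal generated by the monomials of $B$ outside $P$ was resolved in \cite{GHP}
(see also \cite{CE}). For $B+P$ itself, the Betti numbers are known by the work of Mermin,
Peeva and Stillman \cite{MPS} and of Murai \cite{Mu}, which uses mapping cones of
resolutions of colon ideals. To our knowledge, however, neither a differential of
Eliahou-Kervaire type nor a minimal cellular resolution has been available.

General results do not supply them. Minimal resolutions of arbitrary monomial ideals are
described in \cite{EMO}, but they need not be cellular (\cite{V}). The regular complexes of
\cite{DM} require linear quotients, which fails already for $(x_1^2,x_2^2)$. The
Pommaret-Seiler resolution is cellular, but it is minimal only for stable ideals (see
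\cite{IS}). For a monomial ideal plus powers, the results of \cite{FFGY,Ch} allow at most
five generators besides the powers.

Our answer is as follows. We attach a {\em diagram}, which is a subset of
$\{1,\dots,n\}\times\ZZ_{>0}$, to each pair $(w,\rho)$ of a monomial $w\notin P$ and a set
$\rho\subseteq\{1,\dots,n\}$. Certain pairs are called {\em admissible} for a given ideal
(Definition~\ref{dfn:adm}).

\medskip

\noindent{\bf Theorem~\ref{thm:main} and Corollary~\ref{cor:inf}.}
{\it Let $I$ be a Borel-plus-powers ideal. The admissible pairs for $I$, ordered by
inclusion of their diagrams, form the face poset of a regular CW complex $X_I$. This complex
supports the minimal free resolution of $I$ over every field.}

\medskip

The differential, with its signs, is given in Corollary~\ref{cor:diff}. No monotonicity of
the $a_i$ is needed. We also determine the underlying space in the Cohen-Macaulay case,
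which covers all Artinian lex-plus-powers ideals.

\medskip

\noindent{\bf Theorem~\ref{thm:ball} and Corollary~\ref{cor:inf}.}
{\it If $S/I$ is Cohen-Macaulay of codimension $h$, then $X_I$ is a PL ball of dimension
$h-1$.}

\medskip

Our diagrams extend those of \cite{OY1,OY2}, which come from the polarization of
\cite{NR,Y}, by allowing infinite rows. We first glue joins of simplices with subdivided
complexes of boxes to get a non-minimal resolution. Then we cancel cells in pairs, as in
discrete Morse theory (\cite{F,BaWe}). Cancellation can destroy regularity, and the main
point is that the diagrams prevent this at every step.

\section{Preliminaries}

All posets are finite, and face posets do not contain the empty cell. We write $\gD(\gG)$
for the order complex of a poset $\gG$, and $\gG_{(c,d)}$ for an open interval. We regard
the empty set as the $(-1)$-sphere. The following facts of piecewise linear (PL) topology
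can be found in \cite[Chapters 1--3]{RS}.

\begin{enumerate}
\item[(P1)] Links of simplices in PL spheres are PL spheres. The join of a PL ball $Y$ with
a PL ball or sphere $Z$ is a PL ball with boundary $(\partial Y*Z)\cup(Y*\partial Z)$.
\item[(P2)] A PL homeomorphism between the boundaries of two PL balls extends to the balls.
\item[(P3)] (Newman's theorem) The closure of the complement of a PL $m$-ball in a PL
$m$-sphere is a PL $m$-ball with the same boundary.
\item[(P4)] If two PL $m$-balls meet in a PL $(m-1)$-ball lying in both boundaries, then
their union is a PL $m$-ball.
\end{enumerate}

We call $\gG$ a {\em PL CW poset} if $\gD(\gG_{<d})$ is a PL sphere for every $d\in\gG$. In
this case the balls $\gD(\gG_{\le d})$ are the closed cells of a regular CW complex with
face poset $\gG$ (\cite{B}), and we identify $\gG$ with this complex. By (P1), each
$\gD(\gG_{(c,d)})$ is a PL sphere. In particular, if $c<d$ and $\dim d=\dim c+2$, there are
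exactly two cells between them. Conversely, if a polyhedron is a regular CW complex whose
closed cells are PL balls, then its face poset is PL CW, by (P2) and induction on skeleta.

An {\em incidence function} on $\gG$ assigns a sign $[d:e]=\pm1$ to each cell $d$ and each
facet $e$ of $d$, and $0$ to all other pairs. We require that $d\mapsto\sum_e[d:e]e$ has
square zero and that the two ends of an edge have opposite signs. These are precisely the
incidence numbers given by orientations of the cells (see \cite[\S6.2]{BH}).

Suppose that each cell $d$ carries a monomial $\mdeg d$, and that $\mdeg e$ divides
$\mdeg d$ whenever $e<d$. The complex $\cF(\gG)$ {\em supported by} $\gG$ is the free
$S$-module on the cells, with differential
$$
\partial d=\sum_e\,[d:e]\,\frac{\mdeg d}{\mdeg e}\,e .
$$
For a monomial $m$, its strand of multidegree $m$ is the cellular chain complex of the
subcomplex $\{d \mid \mdeg d\text{ divides }m\}$. Hence $\cF(\gG)$ resolves a monomial ideal
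$I$ if and only if this subcomplex is empty for $m\notin I$, and has the $\kk$-homology of a
point for $m\in I$ (\cite{BS}).

The next lemma gives a condition under which cancelling two cells keeps a complex regular.
Related operations appear in the work of Reading \cite{R} and Hersh \cite{H}.

\begin{lem}\label{lem:cancel}
Let $\gG$ be a PL CW poset and $c$ a facet of $c'\in\gG$. Set
$$
E:=\{e \mid e<c',\ e\not\le c\},\qquad F:=\{f \mid f>c,\ f\not\ge c'\},
$$
and assume that no element of $E$ is below an element of $F$. Let $\gG'$ be
$\gG\sm\{c,c'\}$ with the additional relations $e<f$ for all $e\in E$ and $f\in F$.
\begin{enumerate}
\item $\gG'$ is a PL CW poset, and its cells have the same dimensions as in $\gG$.
\item If $\gG$ is labeled as above and $\mdeg c=\mdeg c'$, then
$\cF(\gG)/(Sc'+S\partial c')=\cF(\gG')$ for a suitable incidence function on $\gG'$. This
complex has the same homology as $\cF(\gG)$.
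\end{enumerate}
\end{lem}

\begin{proof}
(1) An element below some $e\in E$ lies in $E$ or below $c$. An element above some $f\in F$
lies in $F$ or above $c'$. Moreover $\dim e\le\dim c<\dim f$. So $\gG'$ is a poset. Put
$\Sigma:=\gD(\gG_{<c})$ and $Y:=\gD(\gG_{<c'}\sm\{c\})$. The star of $c$ in the sphere
$\gD(\gG_{<c'})$ is $c*\Sigma$, so $Y$ is a PL ball with boundary $\Sigma$ by (P3).

Fix $d\in\gG'$. If $d\not>c$, then $\gG'_{<d}=\gG_{<d}$. In the other cases we show that
$\gD(\gG'_{<d})$ arises from $\gD(\gG_{<d})$ by replacing a PL ball with another one having
the same boundary. This suffices by (P2).

{\em The case $d\in F$.} The poset $\gG_{<d}$ does not meet $E\cup\{c'\}$, and
$\gG'_{<d}=(\gG_{<d}\sm\{c\})\cup E$. Put $L:=\gD(\gG_{(c,d)})$, and note that
$\gG_{(c,d)}\subseteq F$. If an element of $\gG_{<d}\sm\{c\}$ is comparable in $\gG'$ with an
element of $E$, then it lies in $\gG_{<c}$ or in $\gG_{(c,d)}$. Hence the ball $c*\Sigma*L$
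is replaced with $Y*L$. Both have boundary $\Sigma*L$.

{\em The case $d>c'$.} Put $L:=\gD(\gG_{(c',d)})$ and $Z:=\gD(\gG_{(c,d)}\sm\{c'\})$. By
(P3), $Z$ is a PL ball with boundary $L$. The chains through $c$ or $c'$ generate the union
of the two balls
$$
c*\Sigma*Z\qquad\text{and}\qquad c'*\bigl(Y\cup(c*\Sigma)\bigr)*L,
$$
which meet in $c*\Sigma*L$. By (P4) this union is a PL ball, and its boundary is
$(\Sigma*Z)\cup(Y*L)=\partial(Y*Z)$. By our assumption, the new chains of $\gG'_{<d}$ are
exactly those meeting both $E$ and $F$, and an element lying between some $e\in E$ and some
$f\in F$ belongs to $E\cup F$. So the new chains are the interior simplices of the ball
$Y*Z$, as required.

(2) The quotient is free on $\gG'$, and the scalar coefficient of $e$ in $\partial d$ is
$$
[d:e]-[d:c]\,[c':c]\,[c':e].
$$
The second term is nonzero exactly when $d\in F$, $e\in E$ and $\dim d=\dim e+1$. In that
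case $[d:e]=0$ by assumption. So the coefficient is $\pm1$ if $e$ is a facet of $d$ in
$\gG'$, and $0$ otherwise. The sum of the coefficients of the boundary of an edge remains
zero, and we have an incidence function. Finally, the subcomplex $Sc'\to S\partial c'$ is
exact.
\end{proof}

\section{Admissible pairs for a Borel-plus-powers ideal}\label{sec:adm}

From here to the end of Section~\ref{sec:ball}, all $a_i$ are finite. Set
$[n]:=\{1,\dots,n\}$, and let $\cM$ be the set of monomials outside $P$. For a monomial $u$,
let $u_i$ be the exponent of $x_i$, and put $c_i(u):=u_1+\dots+u_i$, with $c_0(u)=0$. We
write $u\succeq v$ if $c_i(u)\ge c_i(v)$ for all $i$. For $T\subseteq[n]$, set
$$
x_T:=\prod_{t\in T}x_t,\qquad \omega_T:=\prod_{t\in T}x_t^{a_t-1}.
$$
We often omit the braces around a one-element set.

The monomials $u\succeq v$ span the smallest Borel fixed ideal containing $v$. Therefore a
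proper monomial ideal $I\supseteq P$ is Borel-plus-powers if and only if $I\cap\cM$ is an
upper set of $(\cM,\succeq)$. In the sequel $I$ denotes such an ideal.

A {\em pair} means $(u,\gs)$ with $u\in\cM$ and $\gs\subseteq[n]$. Its multidegree is
$b=ux_\gs$, and we set
$$
T(u,\gs):=\{i \mid b_i=a_i\}\subseteq\gs .
$$
The {\em pivot} of the pair is the largest $i$ with $0<b_i<a_i$, if there is one. The pairs
with no pivot are $(1,\void)$ and the pairs $(\omega_T,T)$ with $T\ne\void$. We call the
latter {\em pure}. The {\em diagram} $D(u,\gs)\subseteq[n]\times\ZZ_{>0}$ is the set whose
$i$-th row is
$$
\begin{cases}
\ZZ_{>0}&\text{if }i\in T(u,\gs),\\
\{j \mid c_{i-1}(u)<j\le c_{i-1}(u)+b_i\}&\text{otherwise.}
\end{cases}
$$
An inclusion of diagrams implies divisibility of multidegrees, and a proper inclusion implies
proper divisibility.

\begin{dfn}\label{dfn:adm}
A pair $(w,\rho)$ is {\em basic} if it is pure or has a pivot belonging to $\rho$. A basic
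pair $(w,\rho)$ is {\em admissible} for $I$ if $w\notin I$ and, in case it has a pivot
$\ell$, also $wx_\ell\in I$. Let $\gG_I$ be the set of admissible pairs, ordered by inclusion
of diagrams.
\end{dfn}

This is a partial order, since a basic pair $(w,\rho)$ is determined by its diagram. Indeed,
the diagram gives $b$ and $T=T(w,\rho)$. At the pivot we have $w_\ell=b_\ell-1$. If $i<j$
index consecutive finite nonempty rows, then their left ends differ by
$w_i+\sum_{t\in T,\,i<t<j}(a_t-1)$, which gives $w_i$.

If $(u,\gs)\ne(1,\void)$ is not basic, then its pivot $\ell$ is not in $\gs$, and we set
$$
(u,\gs)^\flat:=(u/x_\ell,\ \gs\cup\ell).
$$
This operation preserves the multidegree and the diagram. It is a bijection onto the set of
basic pairs which are not pure.

\begin{lem}\label{lem:descent}
If $D(v,\void)\subseteq D(u,\gs)$ and $c_k(v)\ge c_k(u)$, then $c_i(v)\ge c_i(u)$ for all
$i\le k$.
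\end{lem}

\begin{proof}
It is enough to treat $i=k-1$. This is clear if $v_k\le u_k$. Otherwise $v_k>0$ and
$u_k<a_k-1$, so the $k$-th rows of both diagrams are finite and nonempty. Now compare their
left ends.
\end{proof}

The $i$-th row of $D(u,\gs)$ depends only on $u$ and on whether $i\in\gs$. So if $d$ is a
pair with $D(u,\void)\subseteq D(d)$, there is a largest set $\gs$ with
$D(u,\gs)\subseteq D(d)$. We denote it by $\rho_u(d)$.

\begin{lem}\label{lem:key}
Let $d\in\gG_I$, and let $u\in\cM\sm I$ satisfy $D(u,\void)\subseteq D(d)$. Then the pair
$(u,\rho_u(d))$ is basic.
\end{lem}

\begin{proof}
Write $d=(w,\pi)$, $b=wx_\pi$, $T=T(d)$ and $\rho=\rho_u(d)$. We have $T\subseteq\rho$. For
$j\notin T$, the $j$-th row of $D(d)$ has fewer than $a_j$ elements, and hence $j\in\rho$ if
and only if this row contains $c_j(u)+1$.

Suppose that $(u,\rho)$ is not basic. Let $m\notin\rho$ be its pivot, or put $m=0$ if
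$(u,\rho)=(1,\void)$. For $j>m$, the exponent of $x_j$ in $ux_\rho$ is $0$ or $a_j$. Thus,
for $j>m$,
\begin{equation}\label{eq:tail}
u_j=w_j\ \text{ if }j\in T,\qquad\quad u_j=0\text{ and }j\notin\rho\ \text{ if }j\notin T.
\end{equation}
Set $\gamma_j:=c_j(u)-c_j(w)$. If $m>0$, the $m$-th row of $D(d)$ contains $c_m(u)$ but not
$c_m(u)+1$. So $\gamma_m=1$ if $m\in\pi$, and $\gamma_m=0$ otherwise. If $m=0$, then
$\gamma_m=0$ and $T=\void$. In either case $d$ has a pivot $\ell\ge m$, and $\ell\in\pi$.

Let $j>m$, and assume $\gamma_{j-1}\in\{0,1\}$. If $j\in T$, then $\gamma_j=\gamma_{j-1}$. If
$j\notin T$, then $c_j(u)+1=c_{j-1}(w)+\gamma_{j-1}+1$ is not in the $j$-th row of $D(d)$.
Hence
$$
b_j\le\gamma_{j-1}\qquad\text{and}\qquad\gamma_j=\gamma_{j-1}-w_j\in\{0,1\}.
$$
By induction, this applies to all $j>m$.

It follows that $\gamma_\ell=1$. For $\ell=m$ we have seen this already, and for $\ell>m$ it
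is forced by $w_\ell+1=b_\ell\le\gamma_{\ell-1}\le1$. By \eqref{eq:tail}, $u_j=w_j$ for
$j>\ell$, so $\gamma_j=1$ for all $j\ge\ell$. Lemma~\ref{lem:descent} gives $\gamma_j\ge0$
for $j<\ell$. Therefore $u\succeq wx_\ell\in I\cap\cM$, which contradicts $u\notin I$.
\end{proof}

\section{A regular CW complex supporting a non-minimal resolution}

For each pair $(u,\gs)$, basic or not, we introduce a new symbol $[u,\gs]$ of multidegree
$ux_\gs$, called an {\em auxiliary cell}. Its diagram is $D(u,\gs)$ together with one more
row, indexed by a letter $\infty>n$ and equal to $\{j \mid j>\deg u\}$. Let $\Omega$ be the
set of all pure pairs and all auxiliary cells, ordered by inclusion of diagrams. We write
$e_T$ for the pure pair $(\omega_T,T)$. By Lemma~\ref{lem:descent} with $k=n$,
\begin{equation}\label{eq:mono}
[v,\tau]\le[u,\gs]\quad\Longrightarrow\quad v\succeq u .
\end{equation}

We describe $\Omega$ by complexes of boxes, in the spirit of \cite{NR}. For $T\subseteq[n]$,
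let $K^T$ be the set of sequences $A=(A_1,A_2,\dots)$ of nonempty subsets of
$([n]\sm T)\cup\{\infty\}$ such that $\max A_j\le\min A_{j+1}$ for all $j$, and each
$i\in[n]$ lies in at most $a_i-1$ of the $A_j$. We call $A$ a {\em box}, and $A_j$ its
{\em block} in position $j$. Almost all blocks equal $\{\infty\}$. Under blockwise inclusion,
$K^T$ is the face poset of a finite polytopal complex $|K^T|$, in which $A$ is the product of
the simplices on its blocks. We identify $A$ with the set $\{(i,j) \mid i\in A_j\}$.

Suppose $T(u,\gs)=T$. Write $\bar u:=u/\omega_T=x_{\alpha_1}\cdots x_{\alpha_r}$ with
$\alpha_1\le\dots\le\alpha_r$, and put $\alpha_j:=\infty$ for $j>r$. Then
$$
A_j:=\{\alpha_j\}\cup\{i\in\gs\sm T \mid c_i(\bar u)+1=j\}
$$
defines a box $A\in K^T$ of dimension $\#(\gs\sm T)$. Each box arises exactly once: the
maxima of the blocks give $\bar u$, and the letters which are non-maximal in some block give
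$\gs\sm T$. So we also write $(T,A)$ for $[u,\gs]$.

For $U\subseteq[n]$, let $\delta_U$ be the operation which deletes the rows in $U$ and shifts
every other row $i$ to the left by $\sum_{t\in U,\,t<i}(a_t-1)$. It takes the diagram of
$(U,A)$ to $A$. Hence
$$
(T',A')\le(T,A)\iff T'\subseteq T\ \text{ and }\ \delta_{T\sm T'}(A')\subseteq A,
$$
while $e_{T'}\le(T,A)$ if and only if $T'\subseteq T$.

\begin{lem}\label{lem:box}
Let $T'\subseteq T\subseteq[n]$.
\begin{enumerate}
\item If $(T',A')\le(T,A)$ and $T'\subseteq T''\subseteq T$, then
$\delta_{T''\sm T'}(A')\in K^{T''}$.
\item There is a PL embedding $|K^T|\to|K^{T'}|$ which maps each closed cell $A$ onto the
union of the cells $A'$ with $(T',A')\le(T,A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $U:=T\sm T'$; we may assume $U\ne\void$. Fix $t\in U$. For a box, let $p$ be the last
position of a letter less than $t$ (with $p=0$ if there is none), and let $q$ be the first
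position of a letter greater than $t$. All blocks strictly between these positions equal
$\{t\}$.

(1) By iteration we may assume $T''=T'\cup t$. Take $p,q$ for $A'$, so that $q\le p+a_t$. We
claim that
\begin{equation}\label{eq:gap}
q\ge\max\{p,1\}+a_t-1 .
\end{equation}
Among the letters of $A'$ outside $U$, let $i$ be the largest one less than $t$, and $k$ the
smallest one greater than $t$. Let $p'$ be the last position of $i$, and $q'$ the first
position of $k$. If $i$ does not exist, put $i=p'=0$. Since $\delta_U(A')$ is contained in a
box,
$$
q'\ge\max\{p',1\}+\sum_{s\in U,\ i<s<k}(a_s-1).
$$
Each position $j$ with $p'<j\le p$ holds a letter $s\in U$ with $i<s<t$. Each position $j$
with $q\le j<q'$ holds a letter $s\in U$ with $t<s<k$. So
$$
p\le p'+\sum_{s\in U,\ i<s<t}(a_s-1),\qquad q\ge q'-\sum_{s\in U,\ t<s<k}(a_s-1),
$$
and \eqref{eq:gap} follows.

If $q=p+a_t$, then $\delta_t$ removes $a_t-1$ blocks $\{t\}$ from $A'$. Otherwise $p\ge1$ and
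$q=p+a_t-1$. Then $\delta_t$ removes $a_t-2$ blocks $\{t\}$, and merges $A'_p\sm t$ with
$A'_q\sm t$. In both cases the result is a box.

(2) By (1), we may compose embeddings, so assume $U=\{t\}$. Take $p,q$ for $A$; then
$q\in\{p,p+1\}$. Suppose $\delta_t(A')\subseteq A$. In $A'$, the letters less than $t$ occur
only in positions $\le p$, and the letters greater than $t$ only in positions $\ge q+a_t-1$.

If $q=p+1$, the $a_t-1$ blocks in between use up the letter $t$. So the possible $A'$ are the
faces of the box $A^{(1)}$ obtained from $A$ by inserting $a_t-1$ blocks $\{t\}$ after
position $p$.

If $q=p$, there are $a_t-2$ blocks in between, and $t$ occurs at most once more. It cannot
occur before position $p$, since this would also force $A'_p=\{t\}$. Likewise it cannot occur
after position $p+a_t-1$. Split $A_p$ into the parts $A_p^-$ and $A_p^+$ below and above $t$.
The possible $A'$ are then the faces of the two boxes $A^{(1)}$ and $A^{(2)}$ obtained by
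replacing $A_p$ with
$$
A_p^-\cup t,\ \underbrace{\{t\},\dots,\{t\}}_{a_t-2},\ A_p^+
\qquad\text{and}\qquad
A_p^-,\ \underbrace{\{t\},\dots,\{t\}}_{a_t-2},\ A_p^+\cup t,
$$
respectively. These two boxes have the same dimension as $A$, and they meet in a common
facet.

In both cases, the cells $A'$ with $\delta_t(A')\subseteq A$ form a PL ball of dimension
$\dim A$. Its interior cells are those with $\delta_t(A')=A$, and for the others
$\delta_t(A')$ is a proper face of $A$ by (1). Hence the embedding can be built skeleton by
skeleton, using (P2).
\end{proof}

\begin{prop}\label{prop:Omega}
$\Omega$ is a PL CW poset, with $\dim[u,\gs]=\#\gs$ and $\dim e_T=\#T-1$.
\end{prop}

\begin{proof}
Let $\iota_T:|K^T|\to|K^\void|$ be the embeddings of Lemma~\ref{lem:box}, and let $\gD^T$ be
the simplex on $T$. Inside the join $\gD^{[n]}*|K^\void|$, assign to $e_T$ the ball $\gD^T$,
and to $(T,A)$ the PL ball $\gD^T*\iota_T(A)$ of dimension $\#T+\dim A$.

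For $T\ne\void$, the interior of the latter ball consists of the points
$\lambda y+(1-\lambda)z$ with $0<\lambda<1$, where $y$ is interior to $\gD^T$ and $z$ is
interior to $\iota_T(A)$. So all our balls have disjoint interiors. For each $T'\subseteq T$,
Lemma~\ref{lem:box} shows that $\iota_T(A)$ is the union of the $\iota_{T'}(A')$ with
$(T',A')\le(T,A)$. Hence the ball assigned to $d\in\Omega$ is the union of the interiors of
the balls assigned to the elements $\le d$. We get a regular CW complex with PL cells whose
face poset is $\Omega$.
\end{proof}

Set $\eps(i,\gs):=(-1)^{\#\{j\in\gs \mid j<i\}}$ and $x_\infty:=1$. Given $[u,\gs]$, put
$b=ux_\gs$ and $T=T(u,\gs)$. For $i\in\gs\sm T$, define
$$
N(i):=\bigl\{\,k\in\{i+1,\dots,n,\infty\}\ \big|\ x_k\text{ divides }u,\ \
b_j\in\{0,a_j\}\text{ for }i<j<k\,\bigr\},
$$
where $j$ ranges over $[n]$. For $i\in T$, put $N(i):=\void$.

\begin{prop}\label{prop:diff}
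For a suitable incidence function, the differential of $\cF(\Omega)$ is given by
$\partial e_T=\sum_{t\in T}\eps(t,T)\,x_t^{a_t}e_{T\sm t}$, where $e_\void=0$, and
\begin{equation}\label{eq:diff}
\partial[u,\gs]=\sum_{i\in\gs}\eps(i,\gs)\Bigl(x_i\,[u,\gs\sm i]
-\sum_{k\in N(i)}x_k\,[ux_i/x_k,\gs\sm i]\Bigr)+\eta .
\end{equation}
Here $\eta=(-1)^{\#T}(u/\omega_T)\,e_T$ if $\gs=T\ne\void$, and $\eta=0$ otherwise.
\end{prop}

\begin{proof}
We read off the facets of $[u,\gs]=(T,A)$ from the join.
\begin{itemize}
\item Deleting a non-maximal letter $i$ from a block gives $[u,\gs\sm i]$.
\item Deleting the maximum $k$ from a block with second largest letter $i$ gives
$[ux_i/x_k,\gs\sm i]$. These are the terms with $k\in N(i)\sm T$.
\item For $t\in T$, the cell $(T\sm t,A^{(1)})$ is $[u,\gs\sm t]$. The cell
$(T\sm t,A^{(2)})$, if it exists, is $[ux_i/x_t,\gs\sm i]$ with $i=\max A_p^-$. These are the
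terms with $t\in N(i)\cap T$.
\item If $A$ is a vertex and $T\ne\void$, there is also the facet $e_T$.
\end{itemize}
So only the signs remain to be checked. Orient the cells, by induction on dimension, so that
$[u,\gs\sm\min\gs]$ has sign $+1$ in $\partial[u,\gs]$. Then $\partial^2=0$ shows that
$[u,\gs\sm i]$ has sign $\eps(i,\gs)$. The simplices $e_T$ are oriented as usual.

Let $k\in N(i)$ and $v=ux_i/x_k$, and let $\alpha\,\eps(i,\gs)$ be the sign of $[v,\gs\sm i]$
in $\partial[u,\gs]$. We show $\alpha=-1$ by induction on $\#\gs$ and then on $k$. If
$\gs=\{i\}$, the cell is an edge and this is clear.

Suppose that some $j\in\gs$ satisfies $i<j<k$. Then $j\in T\cap N(i)$, and the two cells
between $[v,\gs\sm\{i,j\}]$ and $[u,\gs]$ are $[v,\gs\sm i]$ and $[ux_i/x_j,\gs\sm i]$. By
induction, $\partial^2=0$ reads $(\alpha+1)\eps(i,\gs)\eps(j,\gs\sm i)=0$.

If there is no such $j$, take any $j\in\gs\sm i$. The two cells in between are now
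$[v,\gs\sm i]$ and $[u,\gs\sm j]$. We get
$\alpha\,\eps(i,\gs)\eps(j,\gs\sm i)=\eps(j,\gs)\eps(i,\gs\sm j)$, so again $\alpha=-1$.

Finally let $\gs=T$. The sign of $e_T$ is $-1$ if $\#T=1$. For $\#T\ge2$, the cells between
$e_{T\sm t}$ and $[u,T]$ are $e_T$ and $[u,T\sm t]$. So this sign alternates with $\#T$.
\end{proof}

Let $\Omega_I$ consist of all pure pairs and all $[u,\gs]$ with $u\in I$. It is a subcomplex
of $\Omega$ by \eqref{eq:mono}.

\begin{cor}\label{cor:G}
$\cG:=\cF(\Omega_I)$ is a free resolution of $I$.
\end{cor}

\begin{proof}
All multidegrees of cells lie in $I$. For a monomial $m\in I$, filter the subcomplex of cells
whose multidegrees divide $m$ as follows. Start with the pure pairs, and add the cells
$[u,\gs]$ for one $u$ at a time, in an order decreasing for $\succeq$.

The pure pairs form the simplex on $\{t \mid m_t\ge a_t\}$, which is nonempty exactly when
$m\notin\cM$. The quotient belonging to $u$ has the basis $[u,\gs]$ with
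$\gs\subseteq\{i \mid u_i<m_i\}$, and the Koszul differential. It is exact unless $u=m$, and
in that case it is $\kk$ in degree $0$. So exactly one step of the filtration has homology,
and this homology is that of a point.
\end{proof}

\section{A regular CW complex supporting the minimal free resolution}

We can now prove our first main result.

\begin{thm}\label{thm:main}
$\gG_I$ is a PL CW poset in which $(w,\rho)$ has dimension $\#\rho-1$. With the labels
$\mdeg(w,\rho)=wx_\rho$, the corresponding regular CW complex $X_I$ supports the minimal free
resolution of $I$.
\end{thm}

\begin{proof}
For a Borel-plus-powers ideal $J$ with $P\subseteq J\subseteq I$, set
$$
Q(J):=\gG_J\sqcup\{\,[v,\tau] \mid v\in I\sm J\,\},
$$
ordered by inclusion of diagrams. The admissible pairs for $P$ are the pure pairs, so
$Q(P)=\Omega_I$. Also $Q(I)=\gG_I$. We prove the following by induction on $\#(J\cap\cM)$.

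\smallskip
\noindent{\bf Claim.} {\it $Q(J)$ is a PL CW poset with $\dim(w,\rho)=\#\rho-1$ and
$\dim[v,\tau]=\#\tau$, and $\cF(Q(J))$ resolves $I$. This resolution is the quotient of $\cG$
by all $[v,\rho]$ and $\partial[v,\rho]$ such that $v\in J$ and $(v,\rho)$ is basic. The basis
element belonging to $(v,\tau)^\flat\in\gG_J$ is the class of $[v,\tau]$, and the other basis
elements are the classes of the cells with the same names.}
\smallskip

For $J=P$, this follows from Proposition~\ref{prop:Omega} and Corollary~\ref{cor:G}. Assume
it for some $J\ne I$. Among the monomials of largest degree in $I\sm J$, choose a
$\succeq$-maximal one $u$. Then $u$ is $\succeq$-maximal in $I\sm J$. So $J':=J+(u)$ is
Borel-plus-powers, and $J'\cap\cM=(J\cap\cM)\cup\{u\}$. For $v\in I\sm J$, the choice of $u$
and \eqref{eq:mono} give
\begin{equation}\label{eq:aux}
\begin{aligned}
{}[v,\tau]\le[u,\gs]&\iff v=u\text{ and }\tau\subseteq\gs,\\
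[u,\gs]\le[v,\tau]&\iff D(u,\gs)\subseteq D(v,\tau).
\end{aligned}
\end{equation}

Let $\rho_1,\dots,\rho_s$ be the sets $\rho$ for which $(u,\rho)$ is basic, listed with weakly
decreasing cardinalities. Since $u\notin J$ and $ux_i\in J$ for all $i$, each $(u,\rho_k)$
lies in $\gG_J$. For $0\le k\le s$, form $Q_k$ from $Q(J)$ as follows. Delete $(u,\rho_j)$ and
$[u,\rho_j]$ for all $j\le k$. Among the remaining elements, add the relations $[u,\gs]<d$
whenever
\begin{equation}\label{eq:new}
d\in\gG_J,\qquad D(u,\gs)\subseteq D(d),\qquad\rho_u(d)\in\{\rho_1,\dots,\rho_k\}.
\end{equation}
Thus $Q_0=Q(J)$. We show that Lemma~\ref{lem:cancel} applies to $c=(u,\rho_k)$ and
$c'=[u,\rho_k]$ in $Q_{k-1}$, and yields $Q_k$. These cells have the same multidegree, and $c$
is a facet of $c'$ because $c<c'$ and their dimensions differ by one.

An element of $\gG_J$ below $c'$ has its diagram inside $D(u,\rho_k)$, so it is $\le c$. No
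auxiliary cell lies below $c$ in $Q_{k-1}$, since $\rho_u(c)=\rho_k$. Hence \eqref{eq:aux}
gives
$$
E=\{\,[u,\gs] \mid \gs\subsetneq\rho_k\,\}.
$$
Next, an auxiliary cell above $c$ is $\ge c'$ by \eqref{eq:aux}. Let $d\in\gG_J$ lie above
$c$, so that $\rho_u(d)\supseteq\rho_k$. By Lemma~\ref{lem:key}, applied to $J$, we have
$\rho_u(d)=\rho_j$ for some $j$, and necessarily $j\le k$. If $j<k$, then $d>c'$ in $Q_{k-1}$
by \eqref{eq:new}. If $j=k$, then no auxiliary cell lies below $d$ in $Q_{k-1}$. Therefore
$$
F=\{\,d\in\gG_J\cap Q_{k-1} \mid d>c,\ \rho_u(d)=\rho_k\,\},
$$
and no element of $E$ is below an element of $F$. So Lemma~\ref{lem:cancel} applies. The
relations it adds are exactly the new relations of $Q_k$.

It remains to identify $Q_s$ with $Q(J')$. The set $\gG_{J'}$ is obtained from $\gG_J$ by
deleting the pairs $(u,\rho_k)$, and adding the pairs $(u,\gs)^\flat$ with $(u,\gs)$ not
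basic. So rename each surviving $[u,\gs]$ as $(u,\gs)^\flat$. This agrees with the claimed
dimensions, and its only effect on the diagram is to erase the row $\infty$.

We check that the order of $Q_s$ is now inclusion of diagrams. For the relations of $[u,\gs]$
with other auxiliary cells, renamed or not, this follows from \eqref{eq:aux}. For
$d\in\gG_J$, the relation $d\le[u,\gs]$ does not involve the row $\infty$. Finally, when
$k=s$, the last condition of \eqref{eq:new} always holds by Lemma~\ref{lem:key}. So
$[u,\gs]<d$ if and only if $D(u,\gs)\subseteq D(d)$. Thus $Q_s=Q(J')$, and the Claim follows
from Lemma~\ref{lem:cancel}.

For $J=I$ we find that $\cF(\gG_I)$ resolves $I$. It is minimal, because a proper inclusion of
diagrams gives a proper divisibility of multidegrees.
\end{proof}

Let $e(w,\rho)$ be the basis element of $\cF(\gG_I)$ belonging to $(w,\rho)$, so that
$e(\omega_T,T)=e_T$. For $v\in I\cap\cM$, we keep the notation $[v,\tau]$ for the class of
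this cell in $\cF(\gG_I)$. The following rules play the role of the decomposition function of
Eliahou and Kervaire.

\begin{cor}\label{cor:diff}
For an admissible pure pair, $\partial e_T$ is as in Proposition~\ref{prop:diff}. For an
admissible pair $(w,\rho)$ with pivot $\ell$, the element $\partial e(w,\rho)$ is the right
side of \eqref{eq:diff} for $(u,\gs)=(wx_\ell,\rho\sm\ell)$. The symbols $[v,\tau]$ are
expanded in the basis as follows.
\begin{enumerate}
\item If $(v,\tau)$ is basic, then $[v,\tau]=0$.
\item If $(v,\tau)$ has pivot $m\notin\tau$ and $v/x_m\notin I$, then
$[v,\tau]=e(v/x_m,\tau\cup m)$.
\item If $(v,\tau)$ has pivot $m\notin\tau$ and $v/x_m\in I$, then
$$
[v,\tau]=x_m\,[v/x_m,\tau]+\sum_{r=1}^s(-1)^r x_{t_r}\,[v/x_m,(\tau\cup m)\sm t_r],
$$
where $t_1<\dots<t_s$ are the elements of $\tau$ greater than $m$.
\end{enumerate}
The expansion terminates, since the last rule lowers the degree of $v$.
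\end{cor}

\begin{proof}
If $e_T$ occurs in $\partial e(w,\rho)$, then $\omega_T$ divides $w$, so $(\omega_T,T)$ is
admissible. Hence everything but (3) follows from the Claim.

For (3), put $u=v/x_m$ and $\gs=\tau\cup m$. The pair $(u,\gs)$ is basic and $u\in I$, so the
right side of \eqref{eq:diff} vanishes in $\cF(\gG_I)$. In the terms with $i<m$, the pivot is
still $m\in\gs\sm i$, so these terms vanish by (1). We have $N(t_r)=\void$ and
$N(m)=\{t_1,\dots,t_s,\infty\}$. The terms $[v/x_{t_r},\tau]$ vanish too, as their pivots are
$t_r\in\tau$. What remains is
$$
\eps(m,\gs)\bigl(x_m[u,\tau]-[v,\tau]\bigr)+\sum_r\eps(t_r,\gs)\,x_{t_r}[u,\gs\sm t_r]=0,
$$
and $\eps(t_r,\gs)=(-1)^r\eps(m,\gs)$.
\end{proof}

\begin{exmp}
Take $(a_1,a_2,a_3)=(2,3,3)$ and the lex-plus-powers ideal
$$
I=(x_1x_2,\ x_1x_3^2,\ x_2^2x_3)+(x_1^2,x_2^3,x_3^3).
$$
The complex $X_I$ has $6$ vertices, $8$ edges and three $2$-cells. Write $13$ for $\{1,3\}$,
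and so on. The cell $(x_1x_3,123)$ is a triangle with vertices $x_1^2$, $x_1x_2$, $x_1x_3^2$.
The cell $(x_2^2,123)$ is a triangle with vertices $x_1x_2$, $x_2^3$, $x_2^2x_3$. The diagram
of $(x_2x_3^2,123)$ has the rows $\{1\}$, $\{1,2\}$ and $\ZZ_{>0}$. This cell is a
quadrilateral with vertices $x_1x_2$, $x_2^2x_3$, $x_3^3$, $x_1x_3^2$, and
\begin{align*}
\partial e(x_2x_3^2,123)
&=x_1[x_2^2x_3^2,3]-x_2[x_1x_2x_3^2,3]-x_3[x_2^2x_3^2,1]\\
&=x_1e(x_2x_3^2,23)-x_2^2e(x_3^2,13)+x_2x_3e(x_1x_3,23)-x_3^2e(x_2^2,13).
\end{align*}
The triangles are glued to two adjacent sides of the quadrilateral, so $X_I$ is a disc.
\end{exmp}

\section{The supporting complex of an Artinian Borel-plus-powers ideal}\label{sec:ball}

We still assume that all $a_i$ are finite, so $S/I$ is Artinian.

\begin{lem}\label{lem:pure}
Every maximal cell of $X_I$ has dimension $n-1$.
\end{lem}

\begin{proof}
Clearly $\dim X_I\le n-1$. Dualize the minimal free resolution of $S/I$. A maximal cell of
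dimension $i$ gives a basis element which is a cocycle in degree $i+1$. By minimality it is
not a coboundary. So $\operatorname{Ext}_S^{i+1}(S/I,S)\ne0$, and hence $i+1=n$.
\end{proof}

\begin{thm}\label{thm:ball}
$X_I$ is a PL ball of dimension $n-1$.
\end{thm}

\begin{proof}
If $I=P$, then $X_I$ is a simplex. Assume $I\ne P$, that is, $\omega_{[n]}\in I$. We embed
$X_I$ in the boundary of a cell of a larger complex, and show that its complement is a ball.

Add a variable $x_0$ before $x_1$, put $a_0=2$, and set $I^+:=(x_0^2)+P+x_0I$ in $S[x_0]$. The
monomials of $I^+$ outside $(x_0^2)+P$ are the $x_0u$ with $u\in I\cap\cM$. They form an upper
set, so Theorem~\ref{thm:main} applies to $I^+$. By Definition~\ref{dfn:adm}, the cells of
$X_{I^+}$ whose multidegrees are not divisible by $x_0^2$ are
\begin{enumerate}
\item[(a)] the pure pairs $e_T$ with $\void\ne T\subseteq[n]$;
\item[(b)] the pairs $d_T:=(\omega_T,T\cup0)$ with $T\subseteq[n]$ and $\omega_T\in I$;
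\item[(c)] the pairs $(x_0w,\rho)$, where $(w,\rho)\in\gG_I$ is not pure.
\end{enumerate}
For $T\subseteq[n]$, let $C_T$ be the subcomplex of those cells in this list whose
multidegrees involve only $x_0$ and the $x_t$ with $t\in T$. Thus
$C_T\cap C_{T'}=C_{T\cap T'}$. If $\omega_T\in I$, the diagrams show that $C_T$ is the closed
cell $d_T$, of dimension $\#T$. If $\omega_T\notin I$, then $C_T$ has only cells of type (a),
and is the simplex $\gD^T$.

Let $X$ consist of the cells of type (c) and the $e_T$ with $\omega_T\notin I$. Passing from
$(w,\rho)$ to $(x_0w,\rho)$ adds the point $(0,1)$ to the diagram and shifts the finite rows
by one. So $X\cong\gG_I$ as posets. If $e_T$ or $d_T$ lies below $(x_0w,\rho)$, then
$\omega_T$ divides $w$, and so $\omega_T\notin I$. Hence $X$ is a subcomplex of the PL
$(n-1)$-sphere $\Sigma:=\partial C_{[n]}$.

For $L\subseteq T\subseteq[n]$ with $T\ne\void$, set
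$$
W_T(L):=\gD^T\cup\bigcup_{j\in L}C_{T\sm j}.
$$
We show by induction on $\#T$ and $\#L$ that this is a PL ball of dimension $\#T-1$. The case
$L=\void$ is clear. Let $j\in T\sm L$. If $\omega_{T\sm j}\notin I$, then
$W_T(L\cup j)=W_T(L)$. Otherwise $T\sm j\ne\void$ and $\omega_T\in I$. Then $W_T(L)$ and
$C_{T\sm j}$ are balls of full dimension in the sphere $\partial C_T$. Their intersection is
$W_{T\sm j}(L)$, which is a ball of one dimension less, and therefore lies in both boundaries.
Now (P4) completes the induction.

The ball $W:=W_{[n]}([n])$ contains all cells of $\Sigma$ of types (a) and (b). It contains no
$(n-1)$-cell of $X$, since such a cell is of type (c) with $\rho=[n]$. So the closure of
$\Sigma\sm W$ is the union of the closed $(n-1)$-cells of $X$. This union is $X$ by
Lemma~\ref{lem:pure}, and (P3) finishes the proof.
\end{proof}

\section{Final remarks}

We now allow $a_i=\infty$. The definitions of Section~\ref{sec:adm} make sense without change,
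and an index with $a_i=\infty$ never belongs to $T(u,\gs)$.

\begin{cor}\label{cor:inf}
Theorem~\ref{thm:main} and the formulas of Corollary~\ref{cor:diff} hold for every
Borel-plus-powers ideal $I=B+P$. If $S/I$ is Cohen-Macaulay of codimension $h$, then $X_I$ is
a PL ball of dimension $h-1$.
\end{cor}

\begin{proof}
Let $M\ge1$ bound the exponents in the generators of $B$, and put $V:=\{i \mid a_i=\infty\}$.
Replacing $a_i$ with $M+2$ for $i\in V$ gives an Artinian ideal $I'=B+P'$.

Let $(w,\rho)\in\gG_I$ have pivot $\ell$, and put $u=wx_\ell\in B$. If $u_i>M$ for some
$i\in V$, then $i\le\ell$ and $u/x_i\in B$. This gives $w\in B$, a contradiction. Hence
$\gG_I$ is the subcomplex of $\gG_{I'}$ formed by the cells whose multidegrees have exponent
at most $M+1$ at each $i\in V$.

For a monomial $m$, define $m'$ by replacing $m_i$ with $\min\{m_i,M+1\}$ for $i\in V$. The
cells of $\gG_I$ with multidegree dividing $m$ are the cells of $\gG_{I'}$ with multidegree
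dividing $m'$. Moreover $m\in I$ if and only if $m'\in I'$. So the subcomplex $\cF(\gG_I)$ of
$\cF(\gG_{I'})$ is the minimal free resolution of $I$.

The radical of $I$ is generated by variables, since this is true for $B$ and $P$. If $S/I$ is
Cohen-Macaulay, then $I$ is therefore primary, and its minimal generators involve only these
$h$ variables. By minimality, so do the multidegrees of all cells. Discarding the other
variables, we may assume $h=n$. Then $x_i^M\in B$ for $i\in V$. So $\gG_I=\gG_{I'}$, and
Theorem~\ref{thm:ball} applies.
\end{proof}

\begin{rem}
(1) If $P=0$, each $N(i)$ has at most one element, and the sum in rule (3) of
Corollary~\ref{cor:diff} is empty. Up to signs, our resolution is then the modified
Eliahou-Kervaire resolution of $B$ from \cite{OY1}, and we recover the regularity and ball
theorems proved for it in \cite{OY2}.

(2) The cells with $T(w,\rho)=\void$ are those whose multidegrees lie outside $P$. They form a
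subcomplex of $X_I$, which supports the minimal free resolution of the ideal generated by
$I\cap\cM$ (cf.\ \cite{GHP}).
\end{rem}

Our diagrams rely on the order $\succeq$, so the proofs need $B$ to be Borel fixed. The
resolution of \cite{EK} only needs $B$ to be stable, and we do not know the answer to the
following.

\begin{ques}
Let $B$ be a stable monomial ideal, and assume $a_1\le\dots\le a_n$. Under what conditions
does a regular CW complex support the minimal free resolution of $B+P$?
\end{ques}

\end{document}
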